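# A short proof of the Kuhn–McCarty theorems on the mod 2 homology of infinite loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuhn and McCarty found universal differentials in the Goodwillie spectral sequence for $H_*(\Omega^\infty X;\mathbb F_2)$. They also computed the algebraic spectral sequence generated by these differentials, in terms of derived functors of destabilization. We give short proofs of both theorems, for all spectra and all locally finite modules. The proofs use no model for the Goodwillie tower, no Tate construction, no convergence theorem and no auxiliary spectral sequence. We also show that the topological $E^\infty$ term is unstable for every spectrum, which answers a question of theirs.

## 1. Statements

Homology has coefficients in $\mathbb F_2$. We write $H=H\mathbb F_2$, $\mathcal A$ for the Steenrod algebra, $\otimes$ for the smash product, and $D_kX=(X^{\otimes k})_{h\Sigma_k}$.

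Let $\mathcal M$ be the category of locally finite right $\mathcal A$-modules. A module is *unstable* if $xSq^i=0$ whenever $2i>|x|$. Let $\Omega^\infty M$ be the largest unstable submodule of $M$, and let $\Omega^\infty_s$ be the right derived functors of $\Omega^\infty$. For unstable $P$ put $\Omega P=\Omega^\infty\Sigma^{-1}P$. Set
$$L_sM=\Omega\,\Omega^\infty_s\,\Sigma^{1-s}M .$$

Let $RM=\bigoplus_{s\ge0}R_sM$ be freely generated from $M$ by Dyer–Lashof operations $Q^i$, $i\in\mathbb Z$, subject to the Adem relations and to $Q^iv=0$ for $i<|v|$. The summand $R_sM$ is spanned by the $Q^Ix$ with $I$ of length $s$, and we give it *weight* $2^s$. Steenrod operations act through the Nishida relations. Put $qv=Q^{|v|}v$. For any vector space $V$ with a linear map $q$ that doubles degree and weight, put
$$U(V)=\operatorname{Sym}(V)/(v^2-qv).$$
This is a Hopf algebra in which $V$ is primitive.

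The Goodwillie tower of $F(X)=\Sigma^\infty_+\Omega^\infty X$ gives a homology spectral sequence with
$$E^1_{-k,k+n}(X)=H_n(D_kX),\qquad E^1(X)=U(RH_*X).$$
We call $k$ the weight and $n$ the degree. The differential $d^r$ raises weight by $r$ and lowers degree by one.

The two main theorems of [KM] are the following. Numbering refers to the version of September 30, 2012.

**Theorem A** ([KM, Theorem 1.6]). *Let $X$ be any spectrum.*

*(a) For $x\in H_*X$ we have $d^1x=\sum_{i\ge0}Q^{i-1}(xSq^i)$.*

*(b) Suppose $y\in H_*D_kX$ lives to $E^r$ and $d^ry$ is represented by $z\in H_*D_{k+r}X$. Then $Q^iy$ lives to $E^{2r}$, and $d^{2r}(Q^iy)$ is represented by $Q^iz$.*

*(c) If $y\in H_*D_kX$ represents $z\in H_*\Omega^\infty X$ in $E^\infty$, then $Q^iy$ represents $Q^iz$.*

By iteration, if $I$ has length $s$, then $Q^Ix$ lives to $E^{2^s}$ and
$$d^{2^s}(Q^Ix)=\sum_{i\ge0}Q^IQ^{i-1}(xSq^i).\tag{1}$$

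**Theorem B** ([KM, Proposition 1.11 and Theorem 1.12]). *For $M\in\mathcal M$, the unstable module $L_*M$ is naturally a subquotient of $RM$, and inherits its Dyer–Lashof operations. There is a spectral sequence $E^{\mathrm{alg},r}(M)$ with the following properties.*

*(a) It is functorial in $M$. Its pages are bicommutative Hopf algebras in $\mathcal M$, with Steenrod operations preserving weight. Each differential is $\mathcal A$-linear, a derivation and a coderivation.*

*(b) $E^{\mathrm{alg},1}(M)=U(RM)$.*

*(c) Only the differentials $d^{2^s}$ can be nonzero. If $I$ has length $s$, then $Q^Ix$ lives to page $2^s$, and $d^{2^s}$ is determined by (1).*

*(d) Every page is primitively generated, with primitives only in the weights $2^s$. For $r>2^s$, the module of primitives of weight $2^s$ on page $r$ is naturally $L_sM$.*

*(e) $E^{\mathrm{alg},\infty}(M)\cong U(L_*M)$, as Hopf algebras with Steenrod and Dyer–Lashof operations.*

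### Previous work and what is new

The only proofs of these theorems that I know are those of [KM]. Several ingredients have been treated separately.

- Complexes computing $\Omega^\infty_s$ come from work of Singer [Si], Lannes–Zarati [LZ] and Goerss [Goe]. Powell [P1, P2] gives later accounts and further results.
- Galatius, Kupers and Randal-Williams [GKRW, Theorem 16.8] describe Dyer–Lashof operations in the spectral sequence of a filtered $E_k$-algebra. The chain formula behind this is classical [May].
- Anel, Biedermann, Finster and Joyal [ABFJ] show that the Goodwillie filtration of space-valued functors is compatible with products. Lemma 1 below is a stable analogue. For Goodwillie derivatives, see [BB].

The contribution here is a shorter proof of Theorems A and B. It makes four replacements.

| Step | In [KM] | Here |
|---|---|---|
| A(b), A(c) | Arone's model, the operad action of [AK], and Tate constructions on towers of $H$-modules | The *fibres* of $F\to P_kF$ form a filtered $E_\infty$ ring for formal reasons. One chain formula finishes the proof. |
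| The Singer differential squares to zero | A null-homotopy obtained by colinearization | A consequence of A(b), since weight 3 is decomposable |
| Homology of a page | Two auxiliary spectral sequences | The page is itself a Koszul complex. |
| Turning an algebraic page | A four-part diagram lemma | The rule $\varepsilon u\mapsto\delta u$ of Section 6 |

The statement of Lemma 6 and the form of the intermediate pages are due to [KM]. Testing $d^1$ on Eilenberg–Mac Lane spectra comes from [K, KM], although our test needs no convergence. No result of [KM] is used. Section 7 recovers their structure theorem for the topological pages and answers their question about instability.

## 2. Classical facts used

**Calculus** [G3, §§1, 3, 5, 6]. We consider spectrum-valued functors. The functor $P_k$ is left adjoint to the inclusion of the $k$-excisive functors, and we put $P_{-1}=0$. The cross effect $\mathrm{cr}_kG(X_1,\dots,X_k)$ is the natural summand of $G(X_1\oplus\dots\oplus X_k)$ complementary to the terms coming from proper subsums.

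The cross effect vanishes if $G$ is $(k-1)$-excisive. Its multilinearization is $\mathrm{cr}_k$ of the $k$th layer of $G$. A map of $k$-homogeneous functors is an equivalence if it is so on $\mathrm{cr}_k$. The functor $D_k$ is $k$-homogeneous, with cross effect $X_1\otimes\dots\otimes X_k$.

**Extended powers** [BMMS, III.1.1, IX.2.1, II.5.6]. For every spectrum, $\bigoplus_kH_*D_kX=U(RH_*X)$. As $x$ runs through a homogeneous basis of $M$, a basis of $R_sM$ for $s\geq1$ is given by
$$Q^{r_1}\cdots Q^{r_s}x,\qquad r_j\le 2r_{j+1},\qquad r_1\ge r_2+\dots+r_s+|x|.\tag{2}$$
For $a>2b$, the Adem relation writes $Q^aQ^b$ as a sum of terms $Q^{a'}Q^{b'}$ with $a'<a$. The Nishida relations do not depend on the degree of the class acted on. One of them is $(Q^av)Sq^1=(a-1)Q^{a-1}v$. In homology, the suspension map $\Sigma D_2X\to D_2\Sigma X$ kills products and sends $Q^ix$ to $Q^i\sigma x$.

Define a map of degree $+1$ by
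$$\varepsilon:R\Sigma^{-1}M\to RM,\qquad \varepsilon(Q^I\sigma^{-1}x)=Q^Ix .$$
It commutes with all $Q^i$ and $Sq^i$. The basis (2) shows that
$$q\text{ is injective},\qquad \varepsilon\text{ is onto},\qquad \ker\varepsilon=qR\Sigma^{-1}M.\tag{3}$$

**The Steenrod algebra.** Sums of suspensions of $\mathcal A_*=H_*H$ are injective in $\mathcal M$, and every $M\in\mathcal M$ embeds in such a sum. In particular, every $M$ embeds in some $H_*X$.

By Serre [Se], for $m\ge1$ the ring $H^*K(\mathbb Z/2,m)$ is polynomial on primitive generators. The classes $Sq^J\iota_m$, with $J$ admissible of excess at most $m$, are linearly independent. They span the free unstable module on $\iota_m$, whose dual is $\Omega^\infty\Sigma^m\mathcal A_*$. This free module is $\mathbb F_2$ for $m=0$ and zero for $m<0$.

**Poincaré–Birkhoff–Witt** [MM, §6]. The square-free monomials in a homogeneous basis of $V$ form a basis of $U(V)$. Hence the primitives of $U(V)$ are exactly $V$, and $U(V)$ is free over $U(V')$ for each $q$-stable subspace $V'$. The indecomposables of $U(V)$ are $V/qV$.

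## 3. The Goodwillie filtration is multiplicative

The functors $F$, $P_kF$ and $D_k$ preserve filtered colimits. We may therefore make our constructions in the stable $\infty$-category
$$\mathcal C=\operatorname{Fun}(\mathrm{Sp}^{\mathrm{fin}},\mathrm{Sp})$$
and extend to all spectra by filtered colimits. Give $\mathcal C$ the pointwise smash product, so that $F$ is an $E_\infty$ algebra in $\mathcal C$. Let $\mathcal C_a$ consist of the functors $G$ with $P_{a-1}G=0$.

**Lemma 1.** *$\mathcal C_a$ is closed under colimits, and $\mathcal C_a\otimes\mathcal C_b\subset\mathcal C_{a+b}$.*

*Proof.* Put $h_Y=\Sigma^\infty_+\operatorname{Map}(Y,-)$. For a strongly cocartesian $a$-cube $\mathcal Y$ of finite spectra, let $K_{\mathcal Y}$ be the total cofibre of the cube $h_{\mathcal Y}$. By Yoneda, the mapping spectrum from $K_{\mathcal Y}$ to $G$ is the total fibre of $G(\mathcal Y)$. So the $(a-1)$-excisive functors are exactly the right orthogonal of the objects $K_{\mathcal Y}$. The kernel $\mathcal C_a$ of the localization $P_{a-1}$ is therefore generated by these objects under colimits and shifts.

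Since $h_Y\otimes h_{Y'}=h_{Y\oplus Y'}$, we have $K_{\mathcal Y}\otimes K_{\mathcal Y'}=K_{\mathcal Y''}$, where $\mathcal Y''(S,S')=\mathcal Y(S)\oplus\mathcal Y'(S')$. If $\mathcal Y'$ is a strongly cocartesian $b$-cube, then $\mathcal Y''$ is a strongly cocartesian $(a+b)$-cube. The result follows because $\otimes$ preserves colimits in each variable. ∎

Put $F^k=\operatorname{fib}(F\to P_{k-1}F)$ and $\mathrm{gr}^kF=F^k/F^{k+1}$. Since $F^a/F^b=\operatorname{fib}(P_{b-1}F\to P_{a-1}F)$, the filtration
$$\cdots\to F^2\to F^1\to F^0=F$$
has the same spectral sequence as the tower. Here $F^1=\Sigma^\infty\Omega^\infty$, and $F^1X\to\mathrm{gr}^1F(X)=X$ is the evaluation map.

Filtered objects carry the Day product $(G\otimes G')^n=\operatorname{colim}_{a+b\ge n}G^a\otimes G'^{\,b}$. The functors $G^\bullet\mapsto G^0$ and $\mathrm{gr}$ are symmetric monoidal for this product (see [L2, §3]).

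**Proposition 2.** *$F^\bullet$ is a filtered $E_\infty$ algebra with underlying algebra $F$. The multiplication maps $\varphi_k:D_kX\to\mathrm{gr}^kF(X)$ are equivalences. Thus $\mathrm{gr}\,F(X)$ is the free $E_\infty$ algebra on $X$ in weight one.*

*Proof.* Let $\mathcal D$ be the full subcategory of filtered objects $K^\bullet$ of $\mathcal C$ with $K^a\in\mathcal C_a$ for all $a\geq0$. It contains the unit. By Lemma 1 it is closed under the Day product.

The symmetric monoidal functor $\mathcal D\to\mathcal C$, $K^\bullet\mapsto K^0$, has right adjoint $G\mapsto\operatorname{fib}(G\to P_{\bullet-1}G)$. Indeed, maps from $K^\bullet$ to the constant filtered object $G$ are maps $K^0\to G$. The space of maps $K^\bullet\to P_{\bullet-1}G$ is contractible, because $\operatorname{Map}(K^a,P_{b-1}G)$ is contractible for $a\ge b$.

A right adjoint of a symmetric monoidal functor is lax symmetric monoidal, compatibly with the counit [L1, 7.3.2.7]. This proves the first assertion.

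The maps $\varphi_0$ and $\varphi_1$ are the identity. For $k\ge2$, multiplication gives a commutative square
$$\begin{array}{ccc}
F^1X_1\otimes\dots\otimes F^1X_k&\longrightarrow&\mathrm{cr}_kF^k\\
\downarrow&&\downarrow\\
X_1\otimes\dots\otimes X_k&\xrightarrow{\ \mathrm{cr}_k\varphi_k\ }&\mathrm{cr}_k\,\mathrm{gr}^kF .
\end{array}$$
The top map is an equivalence. This is because $\mathrm{cr}_kF^k=\mathrm{cr}_kF$ and multiplication identifies $F(\bigoplus_jX_j)$ with $\bigotimes_j(\mathbb S\oplus F^1X_j)$.

Both vertical maps become equivalences after multilinearization. On the left this holds because $P_1F^1$ is the identity functor. On the right it holds because $F^{k+1}$ has zero $k$th layer. The bottom functors are already multilinear. So $\mathrm{cr}_k\varphi_k$ is an equivalence, and hence so is $\varphi_k$. ∎

In particular, the spectral sequence is multiplicative.

*Remark.* Any other natural identification of the layers with the $D_kX$ gives the same identification of $E^1$. By the classification of homogeneous functors, a natural automorphism of $D_k$ comes from a $\Sigma_k$-equivariant automorphism of $\mathbb S$. After smashing with $H$, this is a unit of $H^0(B\Sigma_k)=\mathbb F_2$, and hence the identity.

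## 4. Proof of Theorem A

We write $F^k$ for $F^k(X)$.

### Part (b)

Let $n=|y|$. The hypothesis says that some $w\in H_n(F^k/F^{k+r})$ maps to $y$, and that its boundary in $H_{n-1}F^{k+r}$ maps to $z$.

Identify $H$-modules with the derived $\infty$-category of $\mathbb F_2$. Let $T$ be the filtered complex with basis $c$, of degree $n$ and filtration $k$, and $b=\partial c$, of filtration $k+r$. A filtered map $T\to H\otimes F^\bullet$ is a cycle in filtration $k+r$ together with a null-homotopy in filtration $k$. So $w$ determines such a map. On associated graded homology it sends $c$ to $y$ and $b$ to $z$.

Taking extended squares and multiplying gives a filtered map
$$W\otimes_{\Sigma_2}(T\otimes T)\longrightarrow H\otimes F^\bullet .$$
Here $W$ is the standard free $\mathbb F_2[\Sigma_2]$-resolution of $\mathbb F_2$, with generators $e_j$, and $e_j=0$ for $j<0$. In the source,
$$\partial\big(e_{i-n}\otimes c\otimes c+e_{i-n+1}\otimes c\otimes b\big)=e_{i-n+1}\otimes b\otimes b .$$
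The three terms have filtrations $2k$, $2k+r$ and $2k+2r$. By Proposition 2 and the definition of the Dyer–Lashof operations, the first and last terms map to $Q^iy$ and $Q^iz$ in $E^1$. This proves (b).

### Part (c)

The hypothesis says that $y$ and $z$ have the same image in $H_*P_kF$. Now $F^k$ is the pullback of $F\to P_kF\leftarrow\mathrm{gr}^kF$, so $y$ and $z$ have a common lift $u\in H_*F^k$. The multiplication $D_2F^k\to F^{2k}$ is compatible with those of $F$ and $\mathrm{gr}\,F$. Hence $Q^iu\in H_*F^{2k}$ is a common lift of $Q^iy$ and $Q^iz$.

### Part (a)

The differential $d^1:H_*X\to H_{*-1}D_2X$ is induced by a natural map $X\to\Sigma D_2X$. It therefore commutes with Steenrod operations and with the suspension maps.

*Step 1: the form of $d^1$.* Every $X$ is a suspension, so $d^1$ lands in $R_1H_*X$. In degree $n-1$ this group is $\bigoplus_{2i>n}Q^{i-1}H_{n-i}X$. Each component of $d^1$ is thus a natural transformation $H_n\to H_{n-i}$, that is, an element of $\mathcal A^i$. Compatibility with suspension makes this element independent of $n<2i$. So
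$$d^1x=\sum_{i\ge0}Q^{i-1}(x\theta_i)\qquad\text{for fixed }\theta_i\in\mathcal A^i .$$

*Step 2: $\theta_i=c_iSq^i$ with $c_i\in\mathbb F_2$.* This is automatic for $i\le1$, so let $i\ge 2$. If $X$ is a suspension spectrum, then $F^1X\to X$ has a section, and $d^1$ vanishes on $H_*X$. Taking $X=\Sigma^\infty K(\mathbb Z/2,i-1)$ and $n=2i-1$ gives $\theta_i\iota_{i-1}=0$. Every admissible monomial of degree $i$ other than $Sq^i$ has excess at most $i-1$. The claim follows from Serre's theorem.

*Step 3: $c_{m+1}=1$ for $m\ge0$.* Let $X=\Sigma^mH$. Let $u$ generate $H_mF^1=\tilde H_mK(\mathbb Z/2,m)$, and let $x\ne0$ be its image in $H_mX$.

The Pontryagin square of $u$ is zero. For $m=0$ this says $([1]-[0])^2=0$ in $\mathbb F_2[\mathbb Z/2]$. For $m>0$, the class $u^2$ is both primitive and decomposable. It therefore pairs trivially with decomposables and with primitives, and these span the reduced cohomology.

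So the product $u\cdot u\in H_{2m}F^2$ maps to zero in $H_{2m}F^1$. It is therefore the boundary of a class in $H_{2m+1}X$. Its image $x^2=Q^mx\ne0$ in $H_{2m}D_2X$ is then hit by $d^1$, which forces $c_{m+1}=1$.

*Step 4: $c_0=1$.* Let $x$ be the top class of $S^{-1}\cup_2e^0$, and let $x'=xSq^1$. Then $d^1x=Q^0x'$. Hence
$$c_0Q^{-1}x'=d^1x'=(Q^0x')Sq^1=Q^{-1}x'\neq0 .$$

This completes the proof of Theorem A. ∎

## 5. The derived functors

For $M\in\mathcal M$, let $\delta:R_s\Sigma^{-1}M\to R_{s+1}M$ be the degree zero map that commutes with all $Q^i$ and satisfies
$$\delta(\sigma^{-1}x)=\sum_{i\ge0}Q^{i-1}(xSq^i).$$
It exists by freeness. From the definitions, $\delta q=q\delta$ and $\delta\varepsilon=\varepsilon\delta$.

**Lemma 3.** *The map $\delta$ is $\mathcal A$-linear, and $\delta\delta=0$.*

*Proof.* It suffices to check both claims on generators, using the Nishida relations for the first. Since $R$ preserves injections, we may take $M=H_*X$. Then $\delta\sigma^{-1}x=d^1x$, which is $\mathcal A$-linear.

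Put $\kappa(x)=\delta\delta\sigma^{-2}x=\sum_iQ^{i-1}d^1(xSq^i)$. By Theorem A, $\kappa(x)$ represents $d^2$ of the class of $d^1x$. That class is zero in $E^2$, so $\kappa(x)\in d^1(H_*D_3X)$.

Every class of weight 3 is decomposable, and $d^1$ is a derivation. So $\kappa(x)$ is a decomposable element of $RM$, and therefore lies in $qRM$. By (3), $\kappa(\sigma x)=\varepsilon\kappa(x)=0$. Since every spectrum is a suspension, $\kappa=0$. ∎

We obtain the *Singer complex* $C^s(N)=\Sigma R_s\Sigma^{s-1}N$, with differential $\delta$.

**Proposition 4.** *$H^sC(N)\cong\Omega^\infty_sN$, naturally in $N\in\mathcal M$.*

*Proof.* By (2),
$$H^0C(N)=\{x\in N: xSq^i=0\text{ whenever }2i>|x|\}.\tag{4}$$
This is a submodule by Lemma 3, so it equals $\Omega^\infty N$. The functors $C^s$ are exact and preserve sums. It therefore remains to show that $H^sC(\Sigma^n\mathcal A_*)=0$ for $s\ge1$ and $n\in\mathbb Z$. We use a leading term argument in the style of Priddy [Pr].

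A *word* is a sequence $w=(w_1,w_2,\dots)$ of integers, almost all zero. Order words lexicographically from the left. A word is *admissible* if $w_j\ge2w_{j+1}$ for all $j$. Let $\{\xi_J\}$ be the basis of $\mathcal A_*$ dual to the admissible monomials $Sq^J$. If the tail $J=(w_{s+1},w_{s+2},\dots)$ is admissible, put
$$[w]_s=\sigma\,Q^{w_1-1}\cdots Q^{w_s-1}\sigma^{n+s-1}\xi_J\in C^s(\Sigma^n\mathcal A_*).$$
The elements $[w]_0$ form a basis of $C^0$. For $s\ge1$, (2) says that a basis of $C^s$ consists of the $[w]_s$ with
$$w_j<2w_{j+1}\ \ (j<s),\qquad w_j\ge2w_{j+1}\ \ (j>s),\qquad w_1-\sum_{j\ge2}w_j>n .\tag{5}$$

In each degree only finitely many $[w]_s$ are nonzero. The Adem relations for the $Q^i$ lower words. So any $[w]_s$ that fails (5) is a sum, possibly empty, of basis elements with smaller words.

The Adem relations for the $Sq^i$, including $Sq^0Sq^b=Sq^bSq^0$ for $b>0$, raise words. Thus in
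$$\xi_JSq^i=\sum_K\langle\xi_J,Sq^iSq^K\rangle\,\xi_K$$
only terms with $(i,K)\le J$ occur, and $(i,K)=J$ has coefficient one. Therefore
$$\delta[w]_s=[w]_{s+1}+(\text{basis elements with smaller words}).$$

Take a nonzero homogeneous cocycle in $C^s$, with $s\ge1$, and let $[w]_s$ be its largest basis term. If $w_s<2w_{s+1}$, then $[w]_{s+1}$ is a basis element. It occurs in the coboundary and cannot cancel, which is impossible. So $w_s\ge2w_{s+1}$, and $[w]_{s-1}$ is a basis element. Subtracting $\delta[w]_{s-1}$ lowers the largest word. After finitely many such steps the cocycle becomes zero. ∎

Now define submodules of $R_sM$ by
$$Z_s=\varepsilon\big(\ker(\delta:R_s\Sigma^{-1}M\to R_{s+1}M)\big),\qquad B_s=\delta(R_{s-1}\Sigma^{-1}M),$$
with $B_0=0$. Both $Z=\bigoplus Z_s$ and $B=\bigoplus B_s$ are closed under Steenrod and Dyer–Lashof operations. Moreover $B\subset Z$, because $\varepsilon$ is onto, $\delta\varepsilon=\varepsilon\delta$ and $\delta\delta=0$.

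**Proposition 5.** *$Z_s/B_s\cong L_sM$, naturally in $M$.*

*Proof.* The map $\varepsilon$ is a natural chain map $\Sigma C(\Sigma^{-1}N)\to C(N)$. On $H^0$ it is the inclusion $\Sigma\Omega^\infty\Sigma^{-1}N\subset\Omega^\infty N$. By the universal property of derived functors, on $H^s$ it is the derived map
$$\Sigma\Omega^\infty_s\Sigma^{-1}N\to\Omega^\infty_sN .\tag{6}$$
For $N=\Sigma^{1-s}M$, its image is $\Sigma(Z_s/B_s)$ by definition. It remains to show that the image of (6) is $\Sigma\Omega\,\Omega^\infty_sN$. We use the argument of [LZ].

Let $P$ be unstable, and let $\Phi P$ be the graded vector space $P$ with degrees doubled. Define $sq_0:P\to\Phi P$ to be $Sq^k$ in degree $2k$ and zero in odd degrees. By (4), its kernel is $\Sigma\Omega P$.

For $P=\Omega^\infty\Sigma^m\mathcal A_*$ the map $sq_0$ is onto. This is clear for $m\le0$. For $m>0$, its dual is the squaring map on a subspace of the polynomial ring $H^*K(\mathbb Z/2,m)$, and this is injective.

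A resolution $N\to I^\bullet$ by sums of suspensions of $\mathcal A_*$ therefore gives a short exact sequence of complexes
$$0\to\Sigma\Omega^\infty\Sigma^{-1}I^\bullet\to\Omega^\infty I^\bullet\xrightarrow{sq_0}\Phi\Omega^\infty I^\bullet\to0 .$$
By the long exact sequence, the image of (6) is the kernel of $sq_0$ on $\Omega^\infty_sN$. This kernel is $\Sigma\Omega\,\Omega^\infty_sN$. ∎

This proves the first assertion of Theorem B.

## 6. Proof of Theorem B

Let $V=\bigoplus_{k\geq0}V_k$, with $V_k$ in weight $2^k$ and $q:V_k\to V_{k+1}$. Let $\partial:V\to V$ have degree $-1$ and be zero except for one component $V_s\to V_t$, where $s<t$. Suppose that $\partial q=0$.

Then $\partial$ extends to a derivation of $U(V)$. Checking on generators shows that this derivation has square zero and is a coderivation. If $V$ has Steenrod operations and $\partial$ is $\mathcal A$-linear, so is the extension.

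**Lemma 6.** *Suppose that $q$ is injective on $V_k$ for all $k\ge t$. Put $K=\ker\partial\subset V$ and $K'=\bigoplus_{j\ge0}q^j\partial V_s$. Then the inclusion of $U(K)$ in the cycles induces an isomorphism of Hopf algebras*
$$U(K/K')\cong H(U(V),\partial).$$

*Proof.* Choose a homogeneous basis $\{c_\alpha\}$ of a complement to $K$, and put $b_\alpha=\partial c_\alpha$. Then $U(V)$ is free over $U(K)$ on the square-free monomials in the $c_\alpha$. The derivation $\partial$ is $U(K)$-linear. So $(U(V),\partial)$ is the Koszul complex of the elements $b_\alpha$ of the ring $U(K)$.

By hypothesis, the elements $q^jb_\alpha$ form a basis of $K'$. Thus $U(K')$ is the polynomial ring on the $b_\alpha$. Since $U(K)$ is free over $U(K')$, every finite set of the $b_\alpha$ is a regular sequence in $U(K)$. The Koszul homology is therefore $U(K)/(b_\alpha)=U(K/K')$. ∎

The isomorphism is induced by an inclusion, so it is natural and respects Steenrod operations.

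Define subquotients $V(s)$ of $RM$, compatible with $q$ and with $\mathcal A$, by
$$V(s)_k=\begin{cases}Z_k/B_k,&k<s,\\ R_kM/q^{k-s}B_s,&k\ge s.\end{cases}$$
Then $V(0)=RM$. By (3), $q$ is injective on $V(s)_k$ for $k\ge s$.

Consider the two maps
$$R_sM\xleftarrow{\ \varepsilon\ }R_s\Sigma^{-1}M\xrightarrow{\ \delta\ }R_{s+1}M .$$
By (3) and $\delta q=q\delta$, the map $\varepsilon$ is onto and $\delta(\ker\varepsilon)=qB_s$. So the rule $\varepsilon u\mapsto\delta u$ defines an $\mathcal A$-linear map $R_sM\to R_{s+1}M/qB_s$. Its image is $B_{s+1}/qB_s$. Its kernel is $\varepsilon(\ker\delta+\ker\varepsilon)=Z_s$, which contains $B_s$. We obtain
$$\partial_s:V(s)_s\to V(s)_{s+1},\qquad \ker\partial_s=Z_s/B_s,\qquad \operatorname{im}\partial_s=B_{s+1}/qB_s .$$

Extend $\partial_s$ by zero to the rest of $V(s)$. Since $qZ_{s-1}\subset Z_s$, we have $\partial_sq=0$. Lemma 6 now gives
$$H\big(U(V(s)),\partial_s\big)\cong U(V(s+1)).$$
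We may therefore define a spectral sequence by
$$E^{\mathrm{alg},r}(M)=U(V(s))\quad\text{for }2^{s-1}<r\le2^s,$$
with $d^{2^s}=\partial_s$ and all other differentials zero.

Parts (a) and (b) hold by construction. Classes of $R_sM$ are cycles for $\partial_j$ when $j<s$, and $\partial_s(Q^Ix)=\delta(Q^I\sigma^{-1}x)$ is formula (1). This gives (c).

The primitives of $U(V(s))$ are $V(s)$. By Proposition 5, $V(s)_k\cong L_kM$ for $k<s$. This gives (d).

In each weight the pages stabilize, so
$$E^{\mathrm{alg},\infty}(M)=U(Z/B)\cong U(L_*M).$$
This is the quotient of the Hopf algebra $U(Z)\subset U(RM)$, which consists of permanent cycles, by the ideal generated by $B$. By the Cartan formula, $U(Z)$ and this ideal are closed under Steenrod and Dyer–Lashof operations. So the operations induced from the first page are those of $U(L_*M)$. This gives (e). ∎

## 7. Two supplements

The first is the structure theorem for the topological pages [KM, Theorem 1.4(d)–(f)].

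**Theorem C.** *For every spectrum $X$ and $1\le r<\infty$, the page $E^r(X)$ is a differential Hopf algebra in $\mathcal M$ of the form $U(V^r)$, where $V^r$ is an $\mathcal A$-module subquotient of $RH_*X$. The differential $d^r$ vanishes unless $r=2^t-2^s$ with $s<t$. In that case it is determined by its values on the primitives of weight $2^s$.*

*Proof.* Multiplication gives a map of spectral sequences $E^r(X)\otimes E^r(Y)\to E^r(X\oplus Y)$. It is an isomorphism for $r=1$, and hence for all $r$. The diagonal $X\to X\oplus X$ therefore makes each page a differential Hopf algebra. On $E^1$, the subspace $RH_*X$ is primitive because the $Q^i$ are additive.

We show by induction that $E^r=U(V^r)$, with $q$ injective on $V^r_k$ whenever $2^k>r$. For $r=1$ this is (3).

The coderivation $d^r$ preserves primitives. So it is zero unless $r=2^t-2^s$, and such an $r$ determines $s$ and $t$. As a derivation, $d^r$ kills squares, so $d^rq=0$. Since $2^{t-1}\le r<2^t$, the inductive hypothesis says that $q$ is injective on $V^r_k$ for $k\ge t$.

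Lemma 6 gives $E^{r+1}=U(V^{r+1})$, with $V^{r+1}$ a subquotient of $V^r$. For $k\ge t$ we have $V^{r+1}_k=V^r_k/q^{k-t}d^rV^r_s$, and $q$ remains injective on these quotients. ∎

Kuhn and McCarty observe that $E^\infty(X)$ is unstable when $X$ is $0$-connected, by convergence. They ask whether this holds for all spectra [KM, Remark 1.10]. It does. I have not found this result in the literature.

**Theorem D.** *For every spectrum $X$, the weight $k$ part of $E^r(X)$ is unstable when $r>k$. In particular, $E^\infty(X)$ is unstable.*

*Proof.* Put $G=P_kF$. For $r>k$, the boundaries of weight $k$ form the kernel of $H_*D_kX\to H_*G(X)$, and the cycles lift to $H_*P_{2k}F(X)$. So it suffices to show that the image of $H_*P_{2k}F(X)\to H_*G(X)$ is unstable.

Since $F(X)$ is naturally a suspension spectrum, adjunction factors the map $F\to G$ as
$$F\to F^1\circ G\to (F^1/F^3)\circ G\to G .$$
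The functor $(F^1/F^3)\circ G$ is an extension of $G$ by $D_2\circ G$. It is $2k$-excisive, because the smash product of two $k$-excisive functors is $2k$-excisive [G2, Proposition 3.4]. By the universal property of $P_{2k}$, the tower map $P_{2k}F\to G$ factors through it.

The image in $H_*G(X)$ is therefore killed by the differential $d^1$ of the spectrum $G(X)$. By Theorem A(a) and (4), this image lies in $\Omega^\infty H_*G(X)$. ∎

## References

[ABFJ] M. Anel, G. Biedermann, E. Finster and A. Joyal, *Goodwillie's calculus of functors and higher topos theory*, J. Topol. 11 (2018), 1100–1132.

[AK] S. Ahearn and N. Kuhn, *Product and other fine structure in polynomial resolutions of mapping spaces*, Algebr. Geom. Topol. 2 (2002), 591–647.

[BB] M. Blans and T. Blom, *The product rule in Goodwillie calculus*, arXiv:2608.25682.

[BMMS] R. Bruner, J. P. May, J. McClure and M. Steinberger, *$H_\infty$ ring spectra and their applications*, Lecture Notes in Math. 1176, Springer, 1986.

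[GKRW] S. Galatius, A. Kupers and O. Randal-Williams, *Cellular $E_k$-algebras*, arXiv:1805.07184.

[Goe] P. Goerss, *Unstable projectives and stable Ext: with applications*, Proc. London Math. Soc. 53 (1986), 539–561.

[G2] T. Goodwillie, *Calculus II: Analytic functors*, K-Theory 5 (1992), 295–332.

[G3] T. Goodwillie, *Calculus III: Taylor series*, Geom. Topol. 7 (2003), 645–711.

[K] N. Kuhn, *Topological nonrealization results via the Goodwillie tower approach to iterated loopspace homology*, Algebr. Geom. Topol. 8 (2008), 2109–2129.

[KM] N. Kuhn and J. McCarty, *The mod 2 homology of infinite loopspaces*, Algebr. Geom. Topol. 13 (2013), 687–745; arXiv:1109.3694.

[LZ] J. Lannes and S. Zarati, *Sur les foncteurs dérivés de la déstabilisation*, Math. Z. 194 (1987), 25–59.

[L1] J. Lurie, *Higher Algebra*, 2017.

[L2] J. Lurie, *Rotation invariance in algebraic K-theory*, preprint, 2015.

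[May] J. P. May, *A general algebraic approach to Steenrod operations*, in Lecture Notes in Math. 168, Springer, 1970, 153–231.

[MM] J. Milnor and J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965), 211–264.

[P1] G. Powell, *On the derived functors of destabilization and of iterated loop functors*, arXiv:1503.08620.

[P2] G. Powell, *Algebraic infinite delooping and derived destabilization*, arXiv:1701.06405.

[Pr] S. Priddy, *Koszul resolutions*, Trans. Amer. Math. Soc. 152 (1970), 39–60.

[Se] J.-P. Serre, *Cohomologie modulo 2 des complexes d'Eilenberg–MacLane*, Comment. Math. Helv. 27 (1953), 198–232.

[Si] W. Singer, *Iterated loop functors and the homology of the Steenrod algebra II*, J. Pure Appl. Algebra 16 (1980), 85–97.
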